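\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tF}{\widetilde F}

\begin{document}

\title{\textbf{A Pasting Lemma for conservative diffeomorphisms in every $C^r$ topology}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the pasting lemma for volume preserving diffeomorphisms in every class $C^r$, $1\le r\le\infty$, with linear estimates and no loss of derivatives. We also find the optimal dependence on the width of the transition region. More generally, we give a necessary and sufficient condition for a jet along an \emph{arbitrary} closed set to be realized by a conservative diffeomorphism or vector field, with estimates that do not depend on the set. As consequences, we prove Teixeira's conjecture on localized smoothing and show that the group of $C^r$ volume preserving diffeomorphisms is locally contractible for every integer $r\ge1$.
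\end{abstract}

\section{Introduction}

A pasting lemma starts from a conservative perturbation defined on a neighborhood $U$ of a compact set $K$. It produces a global conservative perturbation which agrees with the given one on $K$ and is supported in $U$. The technique was introduced by Arbieto and Matheus \cite{AM1,AM2}. For vector fields, Teixeira \cite{Te} corrected their statements and proved the lemma in every class $C^r$ when $U\setminus K$ is connected.

Less is known for diffeomorphisms. Arbieto and Matheus linearize a $C^2$ map near one point, and the resulting map is $C^{1+\alpha}$. Avila's regularization theorem \cite{Av} extends this to $C^1$ maps, and \cite[Corollary 4]{Av} pastes perturbations that are $C^\infty$-small. Teixeira proves a local linearization in the H\"older classes and announces a pasting lemma in those classes. He describes the case of integer $r$ as apparently beyond the available techniques \cite[Section 1.2]{Te}. The difficulty is that the volume must be corrected starting from a Jacobian which is controlled only in $C^{r-1}$. The theorem of Dacorogna and Moser \cite{DM} recovers the missing derivative only for non-integer $r$, and for $r=1$ its analogue is false \cite{BK,Mc}. Here we prove the following.

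\smallskip
{\it Pasting of diffeomorphisms}

\emph{A $C^1$-small local conservative perturbation can be pasted if and only if it respects the volume of each component of $U\setminus K$. A single pasting works in all classes $C^r$, with linear estimates} (Theorem~\ref{t.paste}). When the perturbation is globally defined and has zero flux, \emph{pasting it within distance $\ell$ of $K$ multiplies its $C^r$ size by at most $C\ell^{-r-1}$, uniformly in $K$, and this exponent is optimal} (Theorem~\ref{t.collar}).

\smallskip
{\it Arbitrary closed sets}

The transition region can be dispensed with. \emph{The jet of a $C^r$ diffeomorphism along a closed set is the jet of a conservative one if and only if a weighted flux inequality holds} (Theorem~\ref{t.crit}). The best constant in that inequality measures the extra cost of preserving the volume (Theorem~\ref{t.cost}). Both results also hold for vector fields.

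\smallskip
{\it Regularization and local topology}

For integer $r$, \emph{a conservative $C^r$ system can be smoothed on any open set by a $C^r$-small perturbation which does not change it elsewhere} (Theorem~\ref{t.dense}). For vector fields this is left as a conjecture in \cite{Te}. Also, \emph{the group of conservative $C^r$ diffeomorphisms is locally contractible} (Theorem~\ref{t.contr}).

\smallskip
We do not solve the general prescribed Jacobian equation in $C^r$. We use instead that the difference of the Jacobians of two maps is the divergence of a field comparable in size to the difference of the maps. Thus smoothing a $C^r$ map at scale $\rho$ changes its Jacobian by the divergence of a field of size $\rho^r$. This error can be removed at the same scale, at a bounded cost in $C^r$. The idea of working at Whitney scales, and of using the unsmoothed map to keep the corrections local, comes from Avila \cite{Av}. The other ingredients are Whitney's coverings \cite{Wh} and Moser's flow \cite{Mo}.

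\section{The Pasting Lemmas}\label{s.paste}

Let $M$ be a closed connected oriented Riemannian manifold of dimension $n\ge2$, with volume form $\omega$ and volume $m$. All diffeomorphisms preserve the orientation. The Jacobian is defined by $F^*\omega=JF\,\omega$. A map is \emph{conservative} if $JF=1$, and a vector field is conservative if its divergence vanishes. Divergences of non-smooth fields are taken in the sense of distributions.

We embed $M$ isometrically in $\R^N$ and regard maps and vector fields as $\R^N$-valued functions. We write $\|\cdot\|_r$ for the $C^r$ norm, which is the H\"older norm when $r$ is not an integer. For open $U$, $\|\cdot\|_{r,U}$ is the supremum of the $C^r$ norms on the small balls contained in $U$. The \emph{$r$-jet} consists of the derivatives of integer order at most $r$. The distance to a set $K$ is $d_K$. All constants may depend on $M$.

We use the following standard facts on H\"older norms, together with the interpolation inequalities; see \cite[Appendix A]{Ho}.

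\begin{theorem}\label{t.std}
\begin{enumerate}
\item[(a)] There are linear operators $S_t:C^0(M)\to C^\infty(M)$, depending continuously on $t\in(0,1]$, such that
\begin{equation}\label{e.S}
\begin{aligned}
\|S_tu\|_b&\le Ct^{a-b}\|u\|_a &&(0\le a\le b),\\
\|S_tu-u\|_b&\le Ct^{a-b}\|u\|_a &&(0\le b\le a),
\end{aligned}
\end{equation}
with $C=C(a,b)$.
\item[(b)] If $\Psi$ is smooth on $M\times\R^p$, $\Psi(\cdot,0)=0$ and $\|z\|_0\le L$, then $\|\Psi(\cdot,z)\|_a\le C(\Psi,L,a)\|z\|_a$ for all $a\ge0$.
\item[(c)] If $r\ge1$ and $f$ is a conservative $C^r$ diffeomorphism, then $\|z\circ f^{\pm1}\|_r\le C(r,\|f\|_r)\|z\|_r$.
\end{enumerate}
\end{theorem}

We also recall the homotopy formula. Fix $\eta\in(0,1]$ so small that the nearest point projection $\pi$ onto $M$ is smooth near the closure of the $\eta$-neighborhood $T$ of $M$. The form $\Omega=\pi^*\omega$ is closed on $T$. We extend $\pi$ and $\Omega$ from $T$ smoothly to $\R^N$. Let $F_0,F_1$ be $C^1$ maps on an open subset of $M$ such that $F_t=(1-t)F_0+tF_1$ takes values in $T$ for $0\le t\le1$. Define a continuous $(n-1)$-form and a vector field by
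\[
\beta[F_0,F_1]=\int_0^1\Omega_{F_t}(F_1-F_0,DF_t\,\cdot,\dots,DF_t\,\cdot)\,dt,
\qquad i_{w[F_0,F_1]}\omega=\beta[F_0,F_1].
\]
Then
\begin{equation}\label{e.hom}
\begin{gathered}
\dv w[F_0,F_1]=J(\pi F_1)-J(\pi F_0),\\
|w[F_0,F_1]|\le C(|DF_0|+|DF_1|)^{n-1}|F_1-F_0|.
\end{gathered}
\end{equation}
For smooth maps the identity is the formula $F_1^*\Omega-F_0^*\Omega=d\beta$, and it passes to $C^1$ limits. If both maps are conservative, $\beta$ is closed, and its class is the usual \emph{flux}.

Let $K\ne\emptyset$ be compact and $U\supset K$ open. Fix a smooth $\xi:M\to[0,1]$, supported in $U$ and equal to $1$ near $K$. If $g:U\to M$ is $C^1$-close to a diffeomorphism $f$, their non-conservative pasting is the diffeomorphism
\begin{equation}\label{e.F}
F=\pi\bigl(f+\xi(g-f)\bigr).
\end{equation}

\begin{maintheorem}[$C^r$-Pasting Lemma for diffeomorphisms]\label{t.paste}
Given $K$, $U$ and $R$, there is $\delta>0$ with the following property. Let $f$ be a conservative $C^1$ diffeomorphism with $\|f\|_1\le R$, and let $g:U\to M$ be a conservative $C^1$ map with $\|g-f\|_{1,U}\le\delta$. Suppose that
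\begin{equation}\label{e.bal}
m(F(V))=m(V)\quad\text{for every component $V$ of }U\setminus K.
\end{equation}
Then there is a conservative diffeomorphism $h$ such that:
\begin{enumerate}
\item[(a)] $h=g$ near $K$, and $h=f$ near $M\setminus U$;
\item[(b)] $h$ is $C^r$ for every $r\in[1,\infty]$ for which $f$ and $g$ are $C^r$;
\item[(c)] for every such finite $r$, $\|h-f\|_r\le C\|g-f\|_{r,U}$, with $C=C(K,U,r,\|f\|_r)$.
\end{enumerate}
Condition \eqref{e.bal} always holds if $U\setminus K$ is connected. It is necessary for the existence of a conservative $C^1$ diffeomorphism $h$ satisfying (a) and $\|h-f\|_0\le\delta$.
\end{maintheorem}

In \cite[Theorem 2.6]{AM1}, pasting in a thin neighborhood of $K$ costs an unspecified power of its width, times a constant depending on $K$. The next result gives the exact power for perturbations of zero flux, with a constant independent of $K$.

\begin{maintheorem}[Pasting Lemma with optimal width]\label{t.collar}
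Given $R$, there is $\delta>0$ with the following property. Let $K\neq\emptyset$ be compact, $0<\ell\le1$ and $U=\{d_K<\ell\}$. Let $f$ be a conservative $C^1$ diffeomorphism with $\|f\|_1\le R$. Let $g:U\to M$ be a conservative $C^1$ map with $|g-f|<\eta$ and $\beta[f,g]=d\alpha$ on $U$, where $\alpha$ is continuous. Put
\[
N_r=\|g-f\|_{r,U}+\ell^{-r}\|g-f\|_{0,U}+\ell^{-r-1}\|\alpha\|_{0,U}.
\]
If $N_1\le\delta$, there is a conservative diffeomorphism $h$ satisfying (a) and (b) above, and $\|h-f\|_r\le C(r,\|f\|_r)N_r$ for every finite $r$ as in (b).

In particular, suppose that $g$ is conservative on all of $M$, that $\beta[f,g]$ is exact on $M$, and that $\ell^{-2}\|g-f\|_1$ is small in terms of $R$. Then one obtains
\[
\|h-f\|_r\le C(r,\|f\|_r)\,\ell^{-r-1}\|g-f\|_r .
\]
The exponent $r+1$ cannot be lowered, even for $f=\id$ and a fixed ball $K$.
\end{maintheorem}

\subsection{Some Lemmas}

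Parts (a) and (b) of the first lemma go back to Moser \cite{Mo}.

\begin{lemma}\label{l.moser}
\begin{enumerate}
\item[(a)] Let $\phi$ be continuous, of zero integral and compactly supported in $(-1,1)^n$. Then $\phi=\sum_a\partial_aw^a$, where $w$ is compactly supported in the same cube and depends linearly on $\phi$. If $\phi$ is $C^k$ for an integer $k\ge0$, so is $w$, and $\|w\|_k\le C_k\|\phi\|_k$.
\item[(b)] Let $Q$ be a compact subset of an open set $W\subset M$. There are a compact $Q'\subset W$ and a constant $C$ with the following property. Every continuous $\phi$ supported in $Q$, with zero integral on each component of $W$, equals $\dv w$ for a continuous $w$ supported in $Q'$ with $\|w\|_0\le C\|\phi\|_0$.
\item[(c)] Let $K\ne\emptyset$ be closed. If $|w|\le Cd_K$ and $\dv w$ is continuous on $M$, then $\dv w$ has zero integral on each component of $M\setminus K$.
\end{enumerate}
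\end{lemma}

\begin{proof}
(a) Fix $b\in C_c^\infty(-1,1)$ of integral $1$. Put $\phi_a=b(x_1)\cdots b(x_a)\int\phi\,dx_1\cdots dx_a$, so that $\phi_0=\phi$ and $\phi_n=0$. Take $w^a=\int_{-1}^{x_a}(\phi_{a-1}-\phi_a)\,dx_a$.

(b) Cover $Q$ by finitely many coordinate cubes, relatively compact in $W$, such that those in the same component of $W$ have connected union. Split $\phi$ by a partition of unity. Using fixed bump functions in the overlaps, transfer the integrals of the pieces along a spanning tree of the intersection graph of each component. Each piece then has zero integral. Apply (a) to its product with the density of $\omega$.

(c) Test against the function equal to $\min\{1,(d_K/\epsilon-1)^+\}$ on the component and to $0$ elsewhere. The result is bounded by $2C\,m\{0<d_K\le2\epsilon\}$, which tends to $0$ with $\epsilon$.
\end{proof}

Let $\tau_0\le1$ be smaller than the convexity radius of $M$. For the rest of this subsection and the next, $K$ is any closed set, possibly empty (then $d_K=\infty$). We put
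\[
W=M\setminus K,\qquad \rho=\min(d_K,\tau),\qquad 0<\tau\le\tau_0 .
\]
\emph{No constant in these two subsections depends on $K$ or $\tau$.}

Put $s(x)=\rho(x)/(100n)$ and take a maximal family of disjoint balls $B(x_i,s(x_i)/4)$ with $x_i\in W$. Write
\[
\rho_i=\rho(x_i),\quad s_i=s(x_i),\quad B_i=B(x_i,s_i),\quad B_i^*=B(x_i,\rho_i/2),
\]
and write $l\sim i$ if $B_l$ meets $B_i$. Since $\rho$ is $1$-Lipschitz, this is a Whitney covering with the usual properties:
\begin{itemize}
\item the balls $B(x_i,3s_i/5)$ cover $W$;
\item the $B_i^*$ lie in $W$, are locally finite there and have bounded overlap, and $\rho_i/2\le\rho\le3\rho_i/2$ on $B_i^*$;
\item if $l\sim i$ then $B_l\subset B(x_i,4s_i)$, and the number of such $l$ is bounded.
\end{itemize}
Fix a partition of unity $\varphi_i\in C_c^\infty(B_i)$ on $W$ with $\|\varphi_i\|_j\le C_j\rho_i^{-j}$.

\begin{lemma}\label{l.zero}
Let $1\le r<\infty$ and $k=\lfloor r\rfloor$. Let $\epsilon$ be a bounded nondecreasing function on $(0,\infty)$, with $\epsilon(0+)=0$ if $r$ is an integer. Suppose that $z$ is $C^r$ on $W$ and
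\[
\|z\|_{b,B_i}\le\epsilon(\rho_i)\rho_i^{r-b}\qquad\text{for all $i$ and all }b\in\{0,1,\dots,k,r\}.
\]
Then the extension of $z$ by zero is $C^r$ on $M$, its $r$-jet vanishes on $K$, and $\|z\|_r\le C\epsilon(\tau)$.
\end{lemma}

\begin{proof}
In a chart, the derivatives of order $j\le k$ are $o(d_K^{k-j})$ near $K$. Their extensions by zero are therefore continuous. For $j<k$ they are differentiable at the points of $K$, with derivative zero. So $z\in C^k(M)$ and $\|z\|_k\le C\epsilon(\tau)$.

Suppose $r>k$, and take $x\in W$ and $y\in M$ with $\rho(y)\le\rho(x)$. If $d(x,y)\le s(x)/4$, both points lie in one $B_i$, and the hypothesis with $b=r$ bounds the H\"older quotient. Otherwise
\[
|D^kz(x)|+|D^kz(y)|\le C\epsilon(\tau)\rho(x)^{r-k}\le C\epsilon(\tau)d(x,y)^{r-k}.\qedhere
\]
\end{proof}

We smooth a function $u$ at the variable scale $\rho$ by setting
\[
Su=\sum_l\varphi_l\,S_{\rho_l}u\ \text{ on }W,\qquad Su=u\ \text{ on }K.
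\]
The operator $S$ does not depend on $r$. For $u\in C^r(M)$ with $1\le r<\infty$, put
\[
\mu_u(t)=\inf\{\|u-z\|_r+t\|z\|_{r+1}:\ z\in C^\infty(M)\}.
\]
This function is nondecreasing and at most $\|u\|_r$. If $r$ is an integer, then $\mu_u(0+)=0$, because smooth functions are dense in $C^r$.

\begin{lemma}\label{l.smooth}
For each $i$ there is $z_i\in C^\infty(M)$, independent of $r$, such that $Su=z_i$ on $B_i$ and
\begin{align}
\|z_i\|_b&\le C\|u\|_1\,\rho_i^{1-b} &&(b\ge1),\label{e.z1}\\
\|z_i-u\|_b&\le C\mu_u(\rho_i)\rho_i^{r-b} &&(0\le b\le r),\label{e.z2}\\
\|z_i\|_b&\le C\mu_u(\rho_i)\rho_i^{r-b} &&(b\ge r+1).\label{e.z3}
\end{align}
Moreover, $Su$ is $C^r$, has the same $r$-jet as $u$ on $K$, and $\|Su-u\|_r\le C\mu_u(\tau)$.
\end{lemma}

\begin{proof}
Define
\[
z_i=Z_iu=S_{\rho_i}u+\sum_{l\sim i}\varphi_l\,(S_{\rho_l}u-S_{\rho_i}u).
\]
This equals $Su$ on $B_i$. For $l\sim i$, the two inequalities in \eqref{e.S} give $\|S_{\rho_l}u-S_{\rho_i}u\|_j\le C\rho_i^{a-j}\|u\|_a$ for all $a,j\ge0$. By the Leibniz rule, the sum defining $z_i$ has $C^b$ norm at most $C\rho_i^{a-b}\|u\|_a$ for integer $b\ge0$. By interpolation the same holds for real $b\ge0$. Thus the linear operator $Z_i$ satisfies \eqref{e.S} with $t=\rho_i$, which gives \eqref{e.z1}.

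For \eqref{e.z2} and \eqref{e.z3}, write $u=(u-z)+z$. Apply \eqref{e.S} with $a=r$ to the first term and with $a=r+1$ to the second, and take the infimum over $z$. The last assertion follows from \eqref{e.z2} and Lemma~\ref{l.zero}.
\end{proof}

Let $e$ be a nonnegative nondecreasing function. For a smooth function or tensor $z$ on $W$ we write
\begin{align*}
z=\cO(\rho^a)\quad&\text{if}\quad |D^jz|\le C_j\,\rho^{a-j}\ \text{ for all }j\ge0,\\
z=\cO_e(\rho^a)\quad&\text{if}\quad |D^jz|\le C_j\,e(C_j\rho)\,\rho^{a-j}\ \text{ for all }j\ge0.
\end{align*}
The next lemma replaces the theorem of Dacorogna and Moser. It turns a small rough solution of the divergence equation into an equally small smooth one.

\begin{lemma}\label{l.div}
Let $\phi\in C^\infty(W)$, and let $w$ be a locally bounded field with $\dv w=\phi$ on $W$. There is a smooth field $v$ on $W$, depending linearly on $(\phi,w)$, such that $\dv v=\phi$ and the following holds for all $r$ and $e$. If
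\[
|w|\le Ce(C\rho)\rho^r\qquad\text{and}\qquad\|\phi\|_{q,B_i}\le C_q\,e(\rho_i)\rho_i^{r-1-q}
\]
for all $i$ and all integers $q\ge r$, then $\phi=\cO_e(\rho^{r-1})$ and $v=\cO_e(\rho^r)$.
\end{lemma}

\begin{proof}
Choose $b_i\in C_c^\infty(B_i)$ with $\int b_i\,dm=1$ and $\|b_i\|_j\le C_j\rho_i^{-n-j}$. Put
\[
c_{il}=\int\langle w,\varphi_i\nabla\varphi_l-\varphi_l\nabla\varphi_i\rangle\,dm,
\qquad
\phi_i=\varphi_i\phi-\sum_{l\sim i}c_{il}\,\frac{b_i+b_l}{2}.
\]
Since $c_{il}=-c_{li}$, we have $\sum_i\phi_i=\phi$. Also
\[
\sum_lc_{il}=-\int\langle w,\nabla\varphi_i\rangle\,dm=\int\varphi_i\phi\,dm,
\]
so each $\phi_i$ has zero integral. In normal coordinates at $x_i$, write $\omega=\gamma\,dx$. The function $\phi_i$ is supported in the cube $(-4s_i,4s_i)^n\subset B_i^*$. Apply Lemma~\ref{l.moser}(a), rescaled to this cube, to $\gamma\phi_i$, and divide by $\gamma$. This gives a smooth $v_i$ supported in $B_i^*$ with $\dv v_i=\phi_i$. Let $v=\sum_iv_i$.

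For the estimates, fix $i$ and an integer $q\ge r$, and let $A_i=e(C\rho_i)\rho_i^r$ with $C$ large. For $|y|<1/2$ put
\[
\hat\phi(y)=\rho_i(\gamma\phi)(\rho_iy),\qquad \hat w(y)=(\gamma w)(\rho_iy).
\]
Then $\hat\phi$ is the Euclidean divergence of $\hat w$, and $|\hat w|+|D^q\hat\phi|\le CA_i$. The Taylor polynomial $P$ of $\hat\phi$ of degree $q-1$ at $0$ thus satisfies $\|\hat\phi-P\|_q\le CA_i$. For a fixed bump function $\zeta\ge0$ in the ball,
\[
\int\zeta P^2=-\int\hat w\cdot\nabla(\zeta P)-\int(\hat\phi-P)\zeta P\le CA_i\|P\|_q .
\]
All norms on polynomials of degree less than $q$ are equivalent. Hence $\|P\|_q\le CA_i$, and so $\|\hat\phi\|_q\le CA_i$. This means that $|D^j\phi|\le CA_i\rho_i^{-1-j}$ on $B_i^*$ for $j\le q$.

Since $|c_{il}|\le CA_i\rho_i^{n-1}$, the function $\phi_i$ satisfies the same bounds. Lemma~\ref{l.moser}(a) then gives $|D^jv_i|\le CA_i\rho_i^{-j}$ for $j\le q$. The conclusion follows because $q$ is arbitrary and the $B_i^*$ have bounded overlap.
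\end{proof}

\subsection{The Correction of the Volume}

An \emph{$r$-gauge} is a nondecreasing function $\theta:[0,\infty)\to[0,\infty)$ such that $\theta(0)=0$ and, as $t\to0$,
\[
\theta(t)=\begin{cases}o(t^r)&\text{if $r$ is an integer},\\ O(t^r)&\text{if $r$ is finite and not an integer},\\ O(t^k)\text{ for all }k&\text{if }r=\infty.\end{cases}
\]
A measurable field $w$ is \emph{$r$-flat} along $K$ if $|w|\le\theta(d_K)$ for some $r$-gauge $\theta$. When $K=\emptyset$, this will just mean that $w$ is bounded. An $r$-flat field is $r'$-flat for $1\le r'\le r$. By Taylor's formula, a $C^r$ function $z$ whose $r$-jet vanishes on $K\ne\emptyset$ is $r$-flat, and for finite $r$ its gauge can be chosen with $\theta(t)\le C\|z\|_rt^r$.

Given a $C^1$ diffeomorphism $F$, put
\[
u=F-\id,\qquad\tF=\pi(\id+Su).
\]
We call $\tau$ \emph{admissible} if $|Su-u|<\eta$ and $\tF$ is a diffeomorphism of $M$. By Lemma~\ref{l.smooth} with $r=1$, every sufficiently small $\tau$ is admissible. By the same lemma, there is $\delta_0=\delta_0(M)$ such that, if $\|u\|_1\le\delta_0$, then every $\tau\le\tau_0$ is admissible and $J\tF\ge1/2$.

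\begin{proposition}\label{p.main}
Let $\tau$ be admissible, and let $w$ be a $1$-flat field with $\dv w=JF-1$ on $M$. Let $L\ge1$ satisfy $\|u\|_1\le L$, $J\tF\ge1/L$ and $|w|\le L\rho$. Then there is a conservative diffeomorphism $G$, smooth on $W$, with the following property.

Let $1\le r<\infty$ be such that $F$ is $C^r$ and $w$ is $r$-flat, and put
\[
e(t)=\mu_u(t)+\sup_{0<\rho\le t}|w|\rho^{-r}\qquad(\sup\emptyset=0).
\]
Then $G$ is $C^r$ and has the same $r$-jet as $F$ on $K$. Moreover, with $C=C(r,L)$,
\begin{align}
\|G-\tF\|_r&\le Ce(C\tau),\label{e.G1}\\
\|G-\id\|_r&\le C\Bigl(\|u\|_r+\sup_W|w|\rho^{-r}\Bigr).\label{e.G2}
\end{align}
\end{proposition}

\begin{proof}
The construction will not depend on $r$. Note that $e$ is bounded, and $e(0+)=0$ if $r$ is an integer. The value $r=1$ is always allowed, and for it $e\le2L$.

\emph{Step 1: the smoothed map.} Apply Theorem~\ref{t.std}(b) to $\Psi(x,y)=\pi(x+y)-x$. By Lemma~\ref{l.smooth}, $\tF$ is $C^r$, has the same $r$-jet as $F$ on $K$, and
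\begin{equation}\label{e.tF}
\|\tF-\id\|_r\le C\|u\|_r .
\end{equation}
On $B_i$ we have $\tF=\id+\Psi(\cdot,z_i)$. So $\tF$ is smooth on $W$, and $D\tF=\cO(1)$ by \eqref{e.z1}.

\emph{Step 2: its Jacobian.} Let $\phi=J\tF-1$ and $\widetilde w=w+w[F,\id+Su]$. By \eqref{e.hom} and \eqref{e.z2},
\[
\dv\widetilde w=\phi,\qquad|\widetilde w|\le|w|+C|Su-u|\le Ce(C\rho)\rho^r .
\]
On $B_i$ we have $\phi=\Theta(\cdot,z_i,Dz_i)$, where
\[
\Theta(x,y,A)=\Omega_{x+y}(\nu_1+A\nu_1,\dots,\nu_n+A\nu_n)-1
\]
and $(\nu_a)$ is any positive orthonormal basis of $T_xM$. Here $Dz_i$ is regarded as an $N\times N$ matrix vanishing on the normal space. The function $\Theta$ is smooth and $\Theta(x,0,0)=0$. Also $\|z_i\|_1\le CL$. So Theorem~\ref{t.std}(b) and \eqref{e.z3} give, for integers $q\ge r$,
\[
\|\phi\|_{q,B_i}\le C\|z_i\|_{q+1}\le Ce(\rho_i)\rho_i^{r-1-q}.
\]
Lemma~\ref{l.div}, applied to $(\phi,\widetilde w)$, provides $v$ with $\dv v=\phi$ on $W$. Using its estimates both for $r$ and for $1$, we get
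\[
v=\cO_e(\rho^r),\qquad v=\cO(\rho),\qquad\phi=\cO(1).
\]

\emph{Step 3: Moser's flow.} For $0\le t\le1$ we have $1+t\phi\ge1/L$. Hence the field $X_t=-v/(1+t\phi)$ on $W$ is both $\cO(\rho)$ and $\cO_e(\rho^r)$, uniformly in $t$. Since $\rho$ is $1$-Lipschitz and $|X_t|\le C\rho$, the value of $\rho$ changes by a bounded factor along any trajectory, forwards or backwards. Trajectories therefore stay in compact subsets of $W$. So $X_t$ generates smooth diffeomorphisms $\psi_t$ of $W$, $0\le t\le1$, with $\psi_0=\id$ and
\[
C^{-1}\rho\le\rho\circ\psi_t\le C\rho .
\]
For $\omega_t=(1+t\phi)\omega$ we have $\partial_t\omega_t+d(i_{X_t}\omega_t)=(\phi-\dv v)\omega=0$. Thus $\psi_1^*\tF^*\omega=\omega$ on $W$.

We claim that $|D^j\psi_t|\le C_j\rho^{1-j}$ for $j\ge1$. Extend $X_t$ to a neighborhood of $W$ in $\R^N$ as $X_t\circ\pi$, and differentiate $\partial_t\psi_t=X_t\circ\psi_t$ in a chart. Then $\partial_tD^j\psi_t$ equals $DX_t\,D^j\psi_t$ plus a sum of terms
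\[
D^pX_t(D^{j_1}\psi_t,\dots,D^{j_p}\psi_t),\qquad p\ge2,\quad j_a\ge1,\quad j_1+\dots+j_p=j.
\]
By induction on $j$, each of these is at most $C\rho^{1-p}\rho^{p-j}$. Since $|DX_t|\le C$, Gronwall's inequality proves the claim. By the chain rule, composition with $\psi_t$ therefore preserves the class $\cO_e(\rho^r)$.

\emph{Step 4: conclusion.} Put $G=\tF\circ\psi_1$ on $W$ and $G=\tF=F$ on $K$. This is a bijection of $M$. On $W$,
\[
G-\tF=\int_0^1(D\tF\cdot X_t)\circ\psi_t\,dt=\cO_e(\rho^r).
\]
So Lemma~\ref{l.zero} applies with $\epsilon(t)=Ce(Ct)$. Its hypothesis for non-integer $b=r$ follows from the bound on the derivatives of order $\lfloor r\rfloor+1$. We conclude that $G$ is $C^r$, has the same $r$-jet as $F$ on $K$, and satisfies \eqref{e.G1}. Together with \eqref{e.tF}, this gives \eqref{e.G2}.

We have $JG=1$ on $W$. On the interior of $K$ we have $w=0$, so $JG=JF=1$ there too. By continuity $JG=1$ on $M$, and $G$ is a conservative diffeomorphism.
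\end{proof}

\begin{corollary}\label{c.main}
Given $R$, there is $\delta>0$ with the following property. Let $K\ne\emptyset$ be closed, $f$ a conservative diffeomorphism with $\|f\|_1\le R$, and $F:M\to M$ a $C^1$ map with $\|F-f\|_1\le\delta$. Suppose that $JF-1=\dv w$, where $w$ is $1$-flat and $|w|\le Rd_K$.

Then there is a conservative diffeomorphism $G$ such that, for every finite $r\ge1$ for which $f,F$ are $C^r$ and $w$ is $r$-flat, $G$ is $C^r$, has the same $r$-jet as $F$ on $K$, and
\[
\|G-f\|_r\le C(r,R,\|f\|_r)\Bigl(\|F-f\|_r+\sup_W|w|\,d_K^{-r}\Bigr).
\]
\end{corollary}

\begin{proof}
Let $F_0=F\circ f^{-1}$, $K_0=f(K)$ and $w_0=f_*w$. Since $f$ is conservative, $\dv w_0=JF_0-1$. Since $F_0-\id=(F-f)\circ f^{-1}$, Theorem~\ref{t.std}(c) gives $\|F_0-\id\|_r\le C\|F-f\|_r$. In particular $F_0$ is a diffeomorphism with $\|F_0-\id\|_1\le\delta_0$ if $\delta$ is small.

The function $\min(d_{K_0},\tau_0)\circ f$ is comparable to $d_K$, with constants depending only on $R$. So Proposition~\ref{p.main} applies to $F_0,K_0,w_0$, with $\tau=\tau_0$ and $L=L(R)$, and gives a map $G_0$. Put $G=G_0\circ f$. The estimate follows from \eqref{e.G2} and $G-f=(G_0-\id)\circ f$.
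\end{proof}

\subsection{Proof of Theorem~\ref{t.paste}}

With $\Psi$ as in Step 1 above, the map \eqref{e.F} satisfies
\[
F-f=\Psi\bigl(\cdot,(\xi(g-f))\circ f^{-1}\bigr)\circ f.
\]
By Theorem~\ref{t.std},
\begin{equation}\label{e.Ff}
\|F-f\|_r\le C(r,\|f\|_r)\,\|\xi(g-f)\|_r .
\end{equation}
In particular $F$ is a diffeomorphism if $\delta$ is small.

The function $JF-1$ is supported in the compact set $Q=\supp\xi\cap\supp(1-\xi)\subset U\setminus K$, and $\|JF-1\|_0\le C\|g-f\|_{1,U}$. Its integral on $M$ is zero, so \eqref{e.bal} holds when $U\setminus K$ is connected.

Assume \eqref{e.bal}. By Lemma~\ref{l.moser}(b), $JF-1=\dv w$, where $w$ is supported in a fixed compact set $Q'\subset U\setminus K$ and $\|w\|_0\le C\|g-f\|_{1,U}$. Fix a closed neighborhood $K'$ of $K\cup(M\setminus U)$ disjoint from $Q'$. Then $w$ is $\infty$-flat along $K'$, and $|w|\le C_r\|g-f\|_{1,U}\,d_{K'}^r$ for every finite $r$. Corollary~\ref{c.main}, applied to $K'$, gives a conservative $h$ equal to $F$ on $K'$. This proves (a) and (b), and (c) follows from \eqref{e.Ff}.

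Conversely, let $h$ be conservative and satisfy (a) and $\|h-f\|_0\le\delta$. Then $w[h,F]$ is defined, has divergence $JF-1$, and vanishes near $K\cup(M\setminus U)$. Lemma~\ref{l.moser}(c) gives \eqref{e.bal}.\qed

\subsection{Proof of Theorem~\ref{t.collar}}

Choose $\xi$ equal to $1$ on $\{d_K\le2\ell/5\}$ and to $0$ on $\{d_K\ge3\ell/5\}$, with $\|\xi\|_j\le C_j\ell^{-j}$. Define $F$ by \eqref{e.F}. The Leibniz rule and interpolation on balls of radius comparable to $\ell$ give $\|\xi(g-f)\|_r\le CN_r$. So $\|F-f\|_r\le CN_r$ by \eqref{e.Ff}. Define $w$ by
\[
i_w\omega=\beta[f,f+\xi(g-f)]-d(\xi\alpha),\qquad\text{where } d(\xi\alpha)=\xi\,\beta[f,g]+d\xi\wedge\alpha .
\]
Then $\dv w=JF-1$, and $w$ vanishes outside $\{2\ell/5\le d_K\le3\ell/5\}$. Moreover,
\[
|w|\le C\bigl(\|g-f\|_{0,U}+\ell^{-1}\|\alpha\|_{0,U}\bigr)\le CN_r\ell^r .
\]
Let $K'=\{d_K\le\ell/5\}\cup\{d_K\ge4\ell/5\}$. On the support of $w$ we have $d_{K'}\ge\ell/5$. So $w$ is $\infty$-flat along $K'$ and $|w|\le CN_rd_{K'}^r$. Corollary~\ref{c.main} now gives $h$.

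If $\beta=\beta[f,g]$ is exact on $M$, take its Hodge primitive $\alpha=d^*\Delta^{-1}\beta$. For $p>n$, elliptic regularity gives $\|\alpha\|_0\le C\|\alpha\|_{W^{1,p}}\le C\|\beta\|_0\le C\|g-f\|_0$. Hence $N_r\le C\ell^{-r-1}\|g-f\|_r$ for all $r\ge1$, which proves the second assertion.

For the optimality, take a chart in which $\omega=dx$, defined on the Euclidean ball $D(4a)$ of radius $4a$. Let $K=\overline{D(a)}$. Let $g_t$ be the flow of a smooth conservative field supported in $D(3a)$ and equal to $\partial_1$ on $D(2a)$. For small $t>0$ we have $\|g_t-\id\|_r\le Ct$. The closed $(n-1)$-form $\beta[\id,g_t]$ is compactly supported in a ball, so it is exact on $M$.

Let $\ell$ be small and $0<t\le\ell^{r+1}$. Let $h$ be any conservative $C^r$ diffeomorphism equal to $g_t$ on $K$ and to $\id$ on $\{d_K\ge\ell\}$. We claim that $\|h-\id\|_r\ge c\,\ell^{-r-1}t$ for a constant $c>0$. We may assume $\|h-\id\|_r<\eta$. The field $w=w[\id,h]$ has zero divergence and is supported in $\overline{D(a+C\ell)}$, so its flux through $\{x_1=0\}$ vanishes.

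On $K$ we have $w=t\partial_1+O(t^2)$, which contributes at least $ct$ to this flux. The rest of the support meets the hyperplane in area at most $C\ell$. There Taylor's formula gives $|w|\le C|h-\id|\le C\ell^r\|h-\id\|_r$. Therefore $ct\le C\ell^{r+1}\|h-\id\|_r$, as claimed.\qed

\subsection{The Case of Vector Fields}

For vector fields the correction is linear, and no smallness is needed.

\begin{proposition}\label{p.vf}
Let $K$, $\tau$, $\rho$ and $W$ be as in Proposition~\ref{p.main}. Let $Y$ be a $C^1$ vector field, and let $w$ be $1$-flat with $\dv w=\dv Y$. Then there is a conservative field $Z$, smooth on $W$, with the following property. Whenever $Y$ is $C^r$ and $w$ is $r$-flat, $1\le r<\infty$, the field $Z$ is $C^r$, has the same $r$-jet as $Y$ on $K$, and
\[
\|Z-Y\|_r\le Ce(C\tau)\le C\Bigl(\|Y\|_r+\sup_W|w|\rho^{-r}\Bigr).
\]
Here $e$ is defined with $u=Y$, and $C=C(r)$.
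\end{proposition}

\begin{proof}
Let $\widetilde Y$ be the orthogonal projection of $SY$ to $TM$. Put $\phi=\dv\widetilde Y$ and $\widetilde w=w+\widetilde Y-Y$, so that $\dv\widetilde w=\phi$. We have $\|\phi\|_{q,B_i}\le C\|z_i\|_{q+1}$. So, by \eqref{e.z2} and \eqref{e.z3}, Lemma~\ref{l.div} gives $v=\cO_e(\rho^r)$ with $\dv v=\phi$ on $W$. Extend $v$ by zero and put $Z=\widetilde Y-v$. Lemmas~\ref{l.zero} and~\ref{l.smooth} give the regularity, the jet and the estimate. Finally, $\dv Z$ vanishes on $W$ and on the interior of $K$, hence everywhere.
\end{proof}

\section{Pasting along Arbitrary Closed Sets}

We now prescribe a diffeomorphism only through its jet along a closed set. Whitney's theorem \cite{Wh} decides which jets come from $C^r$ maps, and the next theorem identifies the additional obstruction in the conservative case. A \emph{domain} is a compact $n$-dimensional submanifold of $M$ with smooth, possibly empty, boundary. The area on its boundary is $dA$.

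\begin{maintheorem}\label{t.crit}
Let $1\le r\le\infty$, let $K\ne\emptyset$ be closed, and let $F$ be any $C^r$ diffeomorphism of $M$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some conservative $C^r$ diffeomorphism $G$ has the same $r$-jet as $F$ on $K$.
\item[(b)] There is an $r$-gauge $\theta$ such that, for every domain $E$,
\begin{equation}\label{e.flux}
|m(F(E))-m(E)|\le\int_{\partial E}\theta(d_K)\,dA .
\end{equation}
\end{enumerate}
In this case $G$ can be chosen $C^\infty$ on $M\setminus K$. The same holds for a $C^r$ vector field $Y$ in place of $F$, with $\int_E\dv Y\,dm$ in place of $m(F(E))-m(E)$.
\end{maintheorem}

For finite $r$, let $\Phi$ be the infimum of $\sup_{t>0}\theta(t)/t^r$ over the $r$-gauges satisfying \eqref{e.flux}. Let $\Gamma$ be the infimum of $\|G-F\|_r$ over the maps $G$ as in (a). Define both numbers in the same way for vector fields. An empty infimum is $\infty$.

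\begin{maintheorem}\label{t.cost}
Let $1\le r<\infty$, and let $f$ be a conservative $C^r$ diffeomorphism. There are $\delta>0$ and $C$, depending only on $M$, $r$ and $\|f\|_r$, with the following property. For every closed $K\ne\emptyset$ and every $C^r$ diffeomorphism $F$ with $\|F-f\|_1\le\delta$ and $\Phi\le1$,
\[
C^{-1}\Phi\le\Gamma\le C\bigl(\Phi+\|F-f\|_r\bigr).
\]
For $C^r$ vector fields $X$ and $Y$, with $X$ conservative, the numbers associated with $Y$ satisfy $C^{-1}\Phi\le\Gamma\le C(\Phi+\|Y-X\|_r)$. Here $C=C(M,r)$, and no smallness is required.
\end{maintheorem}

Thus, if $F$ is a nearly optimal non-conservative realization of the jet, the least value of $\|G-f\|_r$ is comparable to $\|F-f\|_r+\Phi$, uniformly in $K$.

\subsection{A Duality Lemma}

The following is a form of the continuous max-flow min-cut principle \cite{St}. Duality is used in \cite{DMRT} for the divergence equation with weights on rough domains.

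\begin{lemma}\label{l.dual}
Let $\phi$ be continuous on $M$ and let $\theta$ be a gauge. Suppose that $|\int_E\phi\,dm|\le\int_{\partial E}\theta(d_K)\,dA$ for all domains $E$. Then $\phi=\dv w$ for a measurable field with $|w|\le\theta(d_K)$. Conversely, the inequalities hold if there is a continuous such field.
\end{lemma}

\begin{proof}
Taking $E=M$ gives $\int\phi\,dm=0$. For $\zeta\in C^\infty(M)$, Sard's theorem and the coarea formula give
\[
\Bigl|\int\zeta\phi\,dm\Bigr|=\Bigl|\int_{\min\zeta}^{\infty}\int_{\{\zeta\ge t\}}\phi\,dm\,dt\Bigr|\le\int\theta(d_K)|\nabla\zeta|\,dm .
\]
So $\theta(d_K)\nabla\zeta\mapsto-\int\zeta\phi\,dm$ is a well defined functional of norm at most $1$ on a subspace of the $L^1$ vector fields. By the Hahn--Banach theorem it is represented by a field $w'$ with $|w'|\le1$. Take $w=\theta(d_K)w'$. For the converse, test $\dv w=\phi$ against $(1-d_E/\epsilon)^+$ and let $\epsilon\to0$.
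\end{proof}

\subsection{Proof of Theorem~\ref{t.crit}}

Assume (b). Lemma~\ref{l.dual} gives an $r$-flat $w$ with $\dv w=JF-1$. Choose an admissible $\tau$, and then $L$ large enough. Proposition~\ref{p.main} gives $G$. If $r=\infty$, the same $G$ works for all finite exponents.

Assume (a). We first show that $m(F(V))=m(V)$ for each component $V$ of $W=M\setminus K$. The diffeomorphism $H=G^{-1}\circ F$ fixes $K$ pointwise, so it permutes these components. Also $d(H(x),x)=o(d_K(x))$ near $K$. Since $M$ is connected, $V$ contains points $x$ arbitrarily close to $K$. For such points $H(x)\in B(x,d_K(x))\subset V$. Hence $H(V)=V$, and $m(F(V))=m(G(V))=m(V)$.

The field $w_1=w[G,F]$ is defined near $K$. By \eqref{e.hom} it is $r$-flat and has divergence $JF-1$. Let $\chi$ be a smooth function supported in its domain of definition and equal to $1$ near $K$. Then
\[
JF-1-\dv(\chi w_1)=(1-\chi)(JF-1)-\langle\nabla\chi,w_1\rangle
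\]
is continuous and compactly supported in $W$. It has zero integral on each component of $W$, by the previous paragraph and Lemma~\ref{l.moser}(c). By Lemma~\ref{l.moser}(b) it equals $\dv w_2$, with $w_2$ continuous and compactly supported in $W$. The continuous field $\chi w_1+w_2$ is $r$-flat and has divergence $JF-1$. Lemma~\ref{l.dual} gives (b).

For a vector field $Y$, (b) implies (a) by Lemma~\ref{l.dual} and Proposition~\ref{p.vf}. If $Z$ is conservative and has the jet of $Y$, then $Y-Z$ is $r$-flat with divergence $\dv Y$, which gives (b).\qed

\subsection{Proof of Theorem~\ref{t.cost}}

For $0<\epsilon\le1$, Lemma~\ref{l.dual} gives an $r$-flat $w$ with $\dv w=JF-1$ and $|w|\le(\Phi+\epsilon)d_K^r$. In particular $|w|\le2(\operatorname{diam}M)^{r-1}d_K$. Corollary~\ref{c.main} gives $\Gamma\le C(\Phi+\epsilon+\|F-f\|_r)$, and we let $\epsilon\to0$.

For the lower bound, let $G$ be as in Theorem~\ref{t.crit}(a). If $\|G-F\|_r\ge\eta$, then $\Phi\le1\le\eta^{-1}\|G-F\|_r$. Otherwise $w[G,F]$ is defined on all of $M$. By \eqref{e.hom} and Taylor's formula it is bounded by $\theta(d_K)$, for an $r$-gauge with $\theta(t)\le C\|G-F\|_rt^r$. Lemma~\ref{l.dual} gives $\Phi\le C\|G-F\|_r$.

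For vector fields, the upper bound follows by applying Proposition~\ref{p.vf} to $Y-X$ with $\tau=\tau_0$, and then adding $X$. The lower bound follows by using $Y-Z$ in place of $w[G,F]$.\qed

\begin{remark}
Let $K$ be a domain. Then (b) reduces to the two evident conditions: $JF=1$ on $K$, and $m(F(V))=m(V)$ for each component $V$ of $M\setminus K$. Indeed, take collar coordinates $(t,y)$ outside $K$, with $t=d_K$ and $\omega=\gamma\,dt\,dy$. The field
\[
w_1=\gamma^{-1}\Bigl(\int_0^t(JF-1)\gamma\,dt'\Bigr)\partial_t,
\]
extended by zero to $K$, is $r$-flat and has divergence $JF-1$ near $K$. The cutoff argument in the proof of Theorem~\ref{t.crit} then gives (b).
\end{remark}

\begin{remark}
For general $K$ these two conditions are not sufficient. Let $n=2$ and let $r$ be an integer. Take a smooth $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. In a chart with $\omega=dx\wedge dy$, put $F=\id$ for $x\le0$ and
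\[
F(x,y)=\bigl(x,\;y+x^{2r+1}\chi(y/x^2)\bigr)\qquad\text{for }x>0 .
\]
This map is $C^r$ and $DF(0)=I$, so its germ at $0$ extends to a diffeomorphism of $M$. Let $K$ be a small closed disc around $0$ minus the cusp $\{x>0,\ 0<y<x^2\}$. Then $JF=1$ on $K$, and $M\setminus K$ is connected.

Let $E$ be a domain in the disc which meets the cusp exactly in its part $\{x\le t\}$. The left side of \eqref{e.flux} is $t^{2r+2}/(2r+2)$. The right side is at most $Ct^2\theta(Ct^2)=o(t^{2r+2})$. So (b) fails. As $K$ is the closure of its interior, no conservative $C^r$ diffeomorphism equals $F$ on $K$.
\end{remark}

\section{Denseness Results}

The density of smooth conservative systems is due to Zuppa \cite{Zu} for vector fields. For maps it is due to Zehnder \cite{Ze} in higher regularity and to Avila \cite{Av} in the $C^1$ case. Avila also smooths $C^1$ maps of Euclidean domains on an arbitrary open subset, without changing them elsewhere. Teixeira \cite[Theorem 5]{Te} does this for $C^r$ vector fields on certain open sets with regular boundary, and records the case of an arbitrary open set as conjectural.

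\begin{maintheorem}\label{t.dense}
Let $r\ge1$ be an integer and $W\subset M$ any open set. Every conservative $C^r$ vector field is a $C^r$-limit of conservative $C^r$ vector fields which are $C^\infty$ on $W$ and have the same $r$-jet as it on $M\setminus W$. The same holds for conservative $C^r$ diffeomorphisms.
\end{maintheorem}

\begin{proof}
Take $K=M\setminus W$ and $w=0$, and let $\tau\to0$. Then $e(C\tau)=\mu_u(C\tau)\to0$. For vector fields, Proposition~\ref{p.vf} gives the result.

For a diffeomorphism $F$, Lemma~\ref{l.smooth} gives $Su\to u$, and so $\tF\to F$, in $C^r$. Hence Proposition~\ref{p.main} applies for all small $\tau$, with $L$ independent of $\tau$. By \eqref{e.G1}, $G\to F$ in $C^r$.
\end{proof}

\section{The Conservative Groups are Locally Contractible}

In the Sobolev setting of Ebin and Marsden \cite{EM}, the conservative diffeomorphisms form a Hilbert manifold. On surfaces, generating functions give charts in every class $C^r$ \cite{We}. The first argument relies on elliptic regularity, which fails in $C^r$ for integer $r$, and the second is symplectic. Proposition~\ref{p.main} has neither restriction.

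\begin{maintheorem}\label{t.contr}
For every integer $r\ge1$, the group of conservative $C^r$ diffeomorphisms of $M$ is locally contractible. More precisely, a $C^1$-neighborhood of the identity can be contracted to the identity in this group, continuously for the $C^r$ topology. The path of each $F$ stays within $C^r$ distance $C\|F-\id\|_r$ of the identity.
\end{maintheorem}

\begin{proof}
Take $K=\emptyset$, so that $\rho\equiv\tau$ and $S=S_\tau$. We first make the construction of Proposition~\ref{p.main} continuous in $\tau$. For each $\tau_k=2^{-k}\tau_0$, fix the choices made in Lemma~\ref{l.div}. For $\tau=(1-\lambda)\tau_{k+1}+\lambda\tau_k$ with $0\le\lambda\le1$, use in Step 2 the field
\[
v=(1-\lambda)v^{(k+1)}+\lambda v^{(k)},
\]
where $v^{(k)}$ is obtained from $(\phi,\widetilde w)$ by Lemma~\ref{l.div} at scale $\tau_k$. The three scales are comparable, so all the estimates persist.

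Call the resulting map $G(F,w,\tau)$, defined for $\|F-\id\|_1\le\delta_0$. The field $v$ depends on $\widetilde w$ only through finitely many integrals $c_{il}$. Hence $G$ is continuous in $(F,w,\tau)\in C^1\times C^0\times(0,\tau_0]$, with values in $C^\infty$. Also $G(\id,0,\tau)=\id$.

Now let $F=\id+u$ be conservative, and put $G(F,0,0)=F$. The homotopy $\tau\mapsto G(F,0,\tau)$ is jointly continuous in $C^r$ at $\tau=0$. This follows from Lemma~\ref{l.smooth} and \eqref{e.G1}, because
\[
\mu_{u'}(C\tau)\le\mu_u(C\tau)+\|u'-u\|_r\to0\qquad\text{as }(u',\tau)\to(u,0).
\]

It remains to join $G(F,0,\tau_0)$ to the identity. For $0\le t\le1$ put
\[
F_t=\pi(\id+tu),\qquad w_t=w[\id,\id+tu]-t\,w[\id,F].
\]
Since $JF=1$, we have $\dv w_t=JF_t-1$. Moreover $w_0=w_1=0$ and $|w_t|\le C\|u\|_0$. So, if $\|u\|_1$ is small, $t\mapsto G(F_t,w_t,\tau_0)$ joins $\id$ to $G(F,0,\tau_0)$ and depends continuously on $F$. By \eqref{e.G2}, both homotopies stay within $C\|u\|_r$ of the identity.
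\end{proof}

\end{document}
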